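\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}

\def\K{\mathbb K}
\def\Z{\mathbb Z}

\begin{document}

\title{\bf A short proof of the cyclic symmetry of\\
the equitable generators for $U_q(\mathfrak{sl}_2)$\footnote{
{\bf Keywords}. Quantum algebra, equitable presentation, rotator,
$q$-exponential function.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}. 17B37.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x,y,z$ be the equitable generators for $U_q(\mathfrak{sl}_2)$.
Ito, Terwilliger and Weng proved that the operator
$\Omega=\exp_q(n_z)\,\Psi\,\exp_q(n_y)$ satisfies
\[
\Omega^{-1}x\,\Omega=y,\qquad
\Omega^{-1}y\,\Omega=z,\qquad
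\Omega^{-1}z\,\Omega=x
\]
on all finite dimensional modules, provided that $q$ is not a root of 1
and the characteristic is not 2. We give a short proof of this theorem.
The identity $x(yz)x=(xy)(zx)$ splits the element $n_x$ into terms of
degrees $-1,0,1$. Conjugation by either $q$-exponential makes $n_x$
homogeneous while preserving one of its extreme terms, so only that
term survives. This observation replaces the commutator induction and
the table of conjugation formulae in the original proof. We use neither
complete reducibility nor the classification of the simple modules.
\end{abstract}

\section{The equitable generators}

Fix a field $\K$ with ${\rm char}(\K)\neq 2$, and a nonzero $q\in\K$
that is not a root of 1. Write
\[
[i]=\frac{q^i-q^{-i}}{q-q^{-1}},\qquad
[i]^!=[1][2]\cdots[i],\qquad [0]^!=1,\qquad c=1-q^{-2}.
\]
The $\K$-algebra $U_q(\mathfrak{sl}_2)$ is generated by $e$, $f$ and an
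invertible element $k$, subject to
\[
ke=q^2ek,\qquad kf=q^{-2}fk,\qquad
ef-fe=\frac{k-k^{-1}}{q-q^{-1}}.
\]
Its {\it equitable generators} \cite[Theorem 2.1]{ITW} are $x^{\pm1},y,z$,
where
\[
x=k,\qquad y=k^{-1}+(q-q^{-1})f,\qquad z=k^{-1}-q(q-q^{-1})k^{-1}e.
\]
They satisfy
\begin{equation}
\label{eq:equit}
qxy-q^{-1}yx\;=\;qyz-q^{-1}zy\;=\;qzx-q^{-1}xz\;=\;q-q^{-1}.
\end{equation}

\begin{note}
\rm
To check (\ref{eq:equit}), put $W(u,v)=(quv-q^{-1}vu)/(q-q^{-1})-1$.
Substitution gives $W(x,y)=qkf-q^{-1}fk$ and $W(z,x)=e-q^2k^{-1}ek$.
When these two vanish, the terms linear in $e,f$ cancel from $W(y,z)$,
leaving $(q-q^{-1})k^{-1}(ef-fe)+k^{-2}-1$. So (\ref{eq:equit}) is
equivalent to the three defining relations above.
\end{note}

\begin{definition}
\label{def:n}
\rm \cite[Definition 5.2]{ITW}
The elements $n_x,n_y,n_z$ are determined by
\[
yz=1-cn_x,\qquad zx=1-cn_y,\qquad xy=1-cn_z.
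\]
\end{definition}

\begin{lemma}
\label{lem:qcom}
If $(u,v,n)$ is one of $(y,z,n_x)$, $(z,x,n_y)$, $(x,y,n_z)$, then
\[
vu=1-(q^2-1)n,\qquad vn=q^2nv,\qquad nu=q^2un.
\]
\end{lemma}
\noindent {\it Proof:}
Since $uv=1-cn$, the first equation restates (\ref{eq:equit}).
The other two are $v(uv)=(vu)v$ and $(uv)u=u(vu)$.
\hfill $\Box$

\section{The operator $\Omega$}

This section recalls the three factors of $\Omega$ and their basic
properties. Fix a finite dimensional $U_q(\mathfrak{sl}_2)$-module $M$.
All calculations below take place in ${\rm End}(M)$.

\medskip
\noindent
The middle factor is defined using the following textbook fact, which is
the only result that we quote without proof.

\begin{lemma}
\label{lem:wt}
{\rm \cite[Proposition 2.3]{Jantzen}}
The module $M$ is the direct sum of the spaces
\[
M(\varepsilon,\lambda)=\{m\in M\mid xm=\varepsilon q^\lambda m\},
\qquad \varepsilon\in\{1,-1\},\quad\lambda\in\Z.
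\]
\end{lemma}

\begin{definition}
\label{def:psi}
\rm \cite[Definition 7.2]{ITW}
Let $\Psi$ be the invertible operator that multiplies
$M(\varepsilon,\lambda)$ by $q^{(s-\lambda^2)/2}$, where $s\in\{0,1\}$
has the same parity as $\lambda$.
\end{definition}

\begin{lemma}
\label{lem:psi}
The operator $\Psi$ commutes with $x$, and
\[
\Psi n_y\Psi^{-1}=x^{-1}n_yx^{-1},\qquad\qquad
\Psi^{-1}n_z\Psi=x^{-1}n_zx^{-1}.
\]
\end{lemma}
\noindent {\it Proof:}
The first claim is clear. By Lemma \ref{lem:qcom}, $n_y$ sends
$M(\varepsilon,\lambda-1)$ into $M(\varepsilon,\lambda+1)$, and $n_z$
sends $M(\varepsilon,\lambda+1)$ into $M(\varepsilon,\lambda-1)$. We have
\[
q^{((\lambda-1)^2-(\lambda+1)^2)/2}=q^{-2\lambda}
=(\varepsilon q^{\lambda-1})^{-1}(\varepsilon q^{\lambda+1})^{-1}.
\]
So both sides of the left equation act on $M(\varepsilon,\lambda-1)$ as
$q^{-2\lambda}n_y$, and both sides of the right equation act on
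$M(\varepsilon,\lambda+1)$ as $q^{-2\lambda}n_z$.
\hfill $\Box$

\begin{definition}
\label{def:deg}
\rm
For $d\in\Z$, we say that $T\in{\rm End}(M)$ has {\it degree} $d$ if
$xTx^{-1}=q^{2d}T$.
\end{definition}

\noindent
Degrees add under multiplication. Since the scalars $q^{2d}$ are
distinct, different degrees belong to different eigenspaces of
$T\mapsto xTx^{-1}$. Hence we may compare terms of equal degree in an
equation, and only finitely many degrees are carried by nonzero
operators. By Lemma \ref{lem:qcom}, $n_y$ has degree $1$ and $n_z$ has
degree $-1$. In particular both are nilpotent.

\begin{definition}
\label{def:omega}
\rm \cite[Definitions 5.6, 7.4]{ITW}
For nilpotent $T$ put $\exp_q(T)=\sum_{i\geq0}a_iT^i$, where
$a_i=q^{i(i-1)/2}/[i]^!$. This operator is unipotent, hence invertible.
Set
\[
E_y=\exp_q(n_y),\qquad E_z=\exp_q(n_z),\qquad \Omega=E_z\Psi E_y.
\]
\end{definition}

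\begin{lemma}
\label{lem:exp}
We have $E_y\,z\,E_y^{-1}=x^{-1}=E_z^{-1}\,y\,E_z$.
In particular $y$ and $z$ are invertible on $M$.
\end{lemma}
\noindent {\it Proof:}
Let $(u,v,n)$ be $(z,x,n_y)$ or $(x,y,n_z)$. Then
\[
v\exp_q(n)\,u=\exp_q(q^2n)\bigl(1-(q^2-1)n\bigr)=\exp_q(n).
\]
The first equality comes from Lemma \ref{lem:qcom}, and the second from
$(q^{2i}-1)a_i=(q^2-1)q^{2i-2}a_{i-1}$ for $i\geq1$.
Thus $xE_yz=E_y$ and $yE_zx=E_z$.
\hfill $\Box$

\section{The cyclic symmetry}

We obtain the theorem by following the single element $n_x$ through the
factors of $\Omega$. The key step is the next lemma.

\begin{lemma}
\label{lem:key}
We have
\[
E_y\,n_x\,E_y^{-1}=x^{-1}n_zx^{-1},\qquad\qquad
E_z^{-1}\,n_x\,E_z=x^{-1}n_yx^{-1}.
\]
\end{lemma}
\noindent {\it Proof:}
The identity $x(yz)x=(xy)(zx)$ reads $x(1-cn_x)x=(1-cn_z)(1-cn_y)$.
Solving for $n_x$ gives
\begin{equation}
\label{eq:split}
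n_x\;=\;\underbrace{x^{-1}n_zx^{-1}}_{\text{degree }-1}
\;+\;(\text{terms of degree }0)\;+\;
\underbrace{x^{-1}n_yx^{-1}}_{\text{degree }1}.
\end{equation}
Put $S=E_yn_xE_y^{-1}$ and $T=E_z^{-1}n_xE_z$. By Lemma \ref{lem:exp},
the relations $zn_x=q^2n_xz$ and $n_xy=q^2yn_x$ from Lemma
\ref{lem:qcom} are conjugate to
\[
x^{-1}S=q^2Sx^{-1},\qquad\qquad Tx^{-1}=q^2x^{-1}T.
\]
So $S$ has degree $-1$ and $T$ has degree $1$.

Now $E_y$ is $1$ plus terms of positive degree. Comparing the terms of
degree $-1$ in $SE_y=E_yn_x$, we get $S=x^{-1}n_zx^{-1}$ by
(\ref{eq:split}). Likewise $E_z$ is $1$ plus terms of negative degree.
Comparing the terms of degree $1$ in $E_zT=n_xE_z$, we get
$T=x^{-1}n_yx^{-1}$.
\hfill $\Box$

\begin{theorem}
\label{thm:main}
{\rm \cite[Theorem 7.5]{ITW}}
On every finite dimensional $U_q(\mathfrak{sl}_2)$-module,
\[
\Omega^{-1}x\,\Omega=y,\qquad\quad
\Omega^{-1}y\,\Omega=z,\qquad\quad
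\Omega^{-1}z\,\Omega=x.
\]
\end{theorem}
\noindent {\it Proof:}
By Lemmas \ref{lem:psi}, \ref{lem:exp} and \ref{lem:key},
\begin{align}
\Omega^{-1}y\,\Omega
&=E_y^{-1}\Psi^{-1}x^{-1}\Psi E_y=E_y^{-1}x^{-1}E_y=z,
\label{eq:one}\\
\Omega\,n_x\Omega^{-1}
&=E_z\Psi\,(x^{-1}n_zx^{-1})\,\Psi^{-1}E_z^{-1}=E_zn_zE_z^{-1}=n_z,
\label{eq:two}\\
\Omega^{-1}n_x\Omega
&=E_y^{-1}\Psi^{-1}(x^{-1}n_yx^{-1})\,\Psi E_y=E_y^{-1}n_yE_y=n_y.
\label{eq:three}
\end{align}
By Definition \ref{def:n}, lines (\ref{eq:two}) and (\ref{eq:three}) say
that $\Omega^{-1}xy\,\Omega=yz$ and $\Omega^{-1}yz\,\Omega=zx$.
In view of (\ref{eq:one}) these become
\[
(\Omega^{-1}x\,\Omega)\,z=yz,\qquad\qquad z\,(\Omega^{-1}z\,\Omega)=zx.
\]
Cancel the invertible operator $z$ to finish the proof.
\hfill $\Box$

\section{Remarks}

We close by comparing the argument with earlier work.

\begin{remark}
\rm
The operator $\Omega$ and Theorem \ref{thm:main} are due to Ito,
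Terwilliger and Weng \cite{ITW}. Our Lemmas \ref{lem:qcom},
\ref{lem:psi}, \ref{lem:exp} are their Lemmas 5.4, 7.3, 5.8, reproved
here in essentially the same way. Line (\ref{eq:one}) is also their
calculation.

The proofs differ in the remaining two equations of the theorem, which
are the harder ones. In \cite[Section 6]{ITW} a formula for
$xn_x^i-n_x^ix$ is proved by induction on $i$ and then summed against
the $q$-exponential series. That section establishes four families of
conjugation formulae, such as $E_z^{-1}zE_z=z+x-x^{-1}$, and all four
enter the final calculation. Here Lemma \ref{lem:key} takes the place of
the entire section. Given Lemma \ref{lem:exp}, its proof uses no
coefficient of $\exp_q$ except the constant term. Moreover, in
\cite[Sections 4, 5]{ITW} the invertibility of $y,z$ and the nilpotence
of $n_y,n_z$ are drawn from complete reducibility and explicit bases
for the simple modules. Here they come from Lemma \ref{lem:exp} and the
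standard grading in Definition \ref{def:deg}.
\end{remark}

\begin{remark}
\rm
An operator with the property in Theorem \ref{thm:main} is now called a
{\it rotator}. Terwilliger \cite[Sections 6, 7]{Lusztig} gives a second
account of the theorem and relates it to the Lusztig operator. That
account keeps the commutator induction and the use of the simple
modules. Yang \cite{Yang} extends the conjugation formulae to the
algebra $\square_q$, also by induction. The formulae in Lemma
\ref{lem:key} can be deduced from those in \cite{ITW,Lusztig}; our
contribution is their direct proof by comparing degrees.
\end{remark}

\begin{remark}
\rm
The tridiagonal shape (\ref{eq:split}) of $n_x$ is known; see
\cite[Section 7]{fduq}. It is also central to Terwilliger's theory of
lowering-raising triples \cite{LRT}. Within that theory he expresses
rotators as products of a unipotent, a diagonal and a unipotent map, in
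a setting where the weight spaces have dimension one.
\end{remark}

\begin{remark}
\rm
The proof shows where $\Psi$ comes from. Let $R$ be any rotator on $M$,
and write $R=E_z\Phi E_y$. By Lemma \ref{lem:exp}, the equation $yR=Rz$
says that $\Phi$ commutes with $x$. By Lemma \ref{lem:key}, the
equations $R^{-1}n_xR=n_y$ and $Rn_xR^{-1}=n_z$ say that $\Phi$
satisfies the two equations displayed in Lemma \ref{lem:psi}.
Conversely, Section 3 uses no other property of the invertible operator
$\Psi$. So the rotators on $M$ are exactly the products $E_z\Phi E_y$ in
which $\Phi$ is invertible and has the three properties in Lemma
\ref{lem:psi}.
\end{remark}

\end{document}
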